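\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]

\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bg}{\overline{g}}
\newcommand{\bnab}{\overline{\nabla}}
\newcommand{\bphi}{\overline{\phi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{The Cauchy problem for parallel spinors as a pullback construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lischewski's theorem that the smooth Cauchy problem for parallel null spinors has a globally hyperbolic solution, which is unique once a background metric has been chosen. The initial data define a Lorentzian vector bundle with connection over the initial manifold $\Sigma$. We show that its pullback to $\R\times\Sigma$ is the tangent bundle of a Lorentzian metric, the Killing development, with its Levi-Civita connection. The parallel spinor is then just the pullback of the initial spinor. The gauge condition is met by a change of coordinates, and a single exhaustion function gives both global hyperbolicity and uniqueness on the whole development. No curvature tensor, Dirac operator or propagation of constraints occurs in the proof.
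\end{abstract}

\maketitle

\section{Background and main result}

Let $\phi$ be a nontrivial parallel spinor on a time-oriented Lorentzian spin manifold $(M,g)$ of dimension $n+1$. Its Dirac current $V_\phi$, defined by $g(V_\phi,Y)=-\langle Y\cdot\phi,\phi\rangle$, is a parallel causal vector field, and $\phi$ is called \emph{null} if $g(V_\phi,V_\phi)=0$. Consider a spacelike hypersurface $(\Sigma,g^\Sigma)$ with future unit normal $T$ and Weingarten tensor $W=-\nabla T$. Then $\ph=\phi_{|\Sigma}$ is an \emph{imaginary generalized $W$-Killing spinor},
\begin{equation}\label{genks}
\nabla^\Sigma_X\ph=\tfrac i2\,W(X)\star\ph\qquad\text{for all }X\in T\Sigma,
\end{equation}
where $\star$ is the Clifford multiplication of $\Sigma$. If $\phi$ is null, $\ph$ also obeys the \emph{algebraic constraint}
\begin{equation}\label{algc}
U\star\ph=i\,u\,\ph,\qquad\text{where}\quad u=(\ph,\ph),\quad g^\Sigma(U,X)=-i\,(X\star\ph,\ph).
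\end{equation}
The Cauchy problem asks whether all solutions of \eqref{genks}--\eqref{algc} arise in this way. Baum, Leistner and Lischewski \cite{bll} proved this for analytic data. The smooth case is the main theorem of Lischewski's paper \cite{lis}, which we now state. Throughout, all objects are smooth, and $\Sigma$ is connected and identified with $\{0\}\times\Sigma\subset\R\times\Sigma$. It need not be compact or complete. Neighborhoods of $\Sigma$ are time-oriented so that $\partial_t$ points to the future along $\Sigma$.

\begin{mthm}\label{main}
Suppose that we are given
\begin{enumerate}
\item[(i)] a Riemannian spin manifold $(\Sigma,g^\Sigma)$ with a symmetric tensor $W$ and a nontrivial solution $\ph$ of \eqref{genks}--\eqref{algc};
\item[(ii)] a background metric $h=-\lambda^2dt^2+h_t$ near $\Sigma$ in $\R\times\Sigma$, where $\lambda$ is a positive function and the $h_t$ are Riemannian metrics with $h_0=g^\Sigma$.
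\end{enumerate}
Then $\Sigma$ has an open neighborhood $M\subset\R\times\Sigma$ which carries exactly one Lorentzian metric $g$ with the following properties:
\begin{enumerate}
\item[(1)] $(M,g)$ is spin and has a parallel null spinor $\phi$;
\item[(2)] $\phi_{|\Sigma}=\ph$;
\item[(3)] $g=-\lambda^2dt^2+g^\Sigma$ at the points of $\Sigma$;
\item[(4)] the one-form $E(Y)=-\tr_g g(A(\cdot,\cdot),Y)$ vanishes, where $A=\nabla^g-\nabla^h$.
\end{enumerate}
The Weingarten tensor of $\Sigma$ in $(M,g)$ is $W$. Furthermore, every inextendible timelike curve in $(M,g)$ meets $\Sigma$ exactly once, so $(M,g)$ is globally hyperbolic with Cauchy hypersurface $\Sigma$.
\end{mthm}

Let us compare the approaches to this result. In \cite{lis}, a gauge-reduced Einstein equation is coupled to the Dirac equation and a transport equation, and the three are solved as a quasilinear symmetric hyperbolic system. A second hyperbolic system then shows that $\nabla\phi$ and $E$ vanish. Leistner and Lischewski \cite{ll} treat parallel null vector fields along the same lines. A simpler route to existence, prompted by a remark of Chru\'sciel, was given by Seipel \cite[Chapter 4]{sei}; see \cite[Section 1.2]{akm}.

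The shortest existence proofs known to us use the \emph{Killing development} of Beig and Chru\'sciel \cite{bc}, which here is the metric
\begin{equation}\label{kd}
\bg=g^\Sigma-dv\otimes U^\flat-U^\flat\otimes dv
\end{equation}
on $\R\times\Sigma$. It is applied to spinors in four dimensions in \cite[Appendix B]{bc}, and is used in all dimensions by Gl\"ockle \cite{glo} and by Ammann, Gl\"ockle and Kr\"oncke \cite{agk}, who extend the spinor by parallel transport. Related constructions for Killing spinors and for connections with torsion are in \cite{hz,sha}. Starting from \eqref{kd}, one has to show that $\partial_v$ is parallel, compute the Weingarten tensor of $\Sigma$, extend $\ph$ along the $v$-lines, and prove that the extension is parallel in the other directions too. This produces a development, but not yet the gauge (4) or uniqueness on a fixed $M$.

We use the same development, but we construct its connection together with its metric, by pulling both back from $\Sigma$. The four tasks just listed are then replaced by checking that this connection has no torsion, which is the single line \eqref{torsion}. We have not seen this argument elsewhere. To obtain the rest of Theorem \ref{main} we combine three classical ideas: the interpretation of (4) as a wave map equation (see \cite{fr}), the recovery of a metric from the flow of a transversal Killing field (which underlies \cite{bc,glo}), and the sweeping of a lens-shaped domain by spacelike hypersurfaces. The only PDE result needed is local existence and uniqueness for semilinear wave equations on a fixed spacetime. It serves only to choose coordinates, and Remark \ref{needed} shows that this wave equation is inherent in condition (4).

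Section 2 fixes the spinor conventions and states the PDE result. Theorem \ref{main} is proved in Section 3, without using any result of the papers discussed above. Section 4 contains some special cases and variants.

\section{Relevant facts about hypersurface spinors and wave maps}

Let $(\Sigma,g^\Sigma,W)$ be as in Theorem \ref{main}. We form the vector bundle
\[
\cT=\R T\oplus T\Sigma\longrightarrow\Sigma
\]
with the Lorentzian bundle metric $\gamma$ that extends $g^\Sigma$ and makes the formal symbol $T$ a future unit normal to $T\Sigma$. The Gau{\ss} and Weingarten formulas, read as definitions, give a metric connection on $\cT$:
\begin{equation}\label{conn}
\nabla^W_XY=\nabla^\Sigma_XY-g^\Sigma(W(X),Y)\,T,\qquad\nabla^W_XT=-W(X).
\end{equation}
Enlarging the structure group from $\mathrm{Spin}(n)$ to $\mathrm{Spin}_0(1,n)$ turns the spin structure of $\Sigma$ into one for $\cT$. Its spinor bundle $\cS$ has a Clifford multiplication with $Y\cdot Y=-\gamma(Y,Y)$ and an indefinite Hermitian product $\langle\cdot,\cdot\rangle$, linear in the first entry. Both are parallel for the lift of $\nabla^W$ to $\cS$. As usual \cite{baum,bgm}, the spinor bundle of $\Sigma$ is identified with $\cS$ for even $n$ and with the half-spinor bundle $\cS^+$ for odd $n$, in such a way that
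\begin{equation}\label{ident}
X\star\psi=i\,T\cdot X\cdot\psi,\qquad(\psi,\psi')=\langle T\cdot\psi,\psi'\rangle .
\end{equation}
If $\Sigma$ is a spacelike hypersurface of a Lorentzian spin manifold, then $\cT$ and $\cS$ are the restrictions of the tangent and spinor bundles. This is how condition (2) is understood.

By \eqref{ident} and $T\cdot T=1$ we have $\langle T\cdot\ph,\ph\rangle=u$ and $\langle X\cdot\ph,\ph\rangle=g^\Sigma(U,X)$ for $X\in T\Sigma$. Hence the Dirac current of $\ph$, regarded as a section of $\cS$, is
\begin{equation}\label{current}
V=uT-U\in\Gamma(\cT).
\end{equation}
The constraints have the following well-known meaning.

\begin{Lemma}\label{constraints}
The sections $\ph$ and $V$ are $\nabla^W$-parallel. Moreover, $u>0$ and $\gamma(V,V)=0$.
\end{Lemma}

\begin{proof}
Extend $\nabla^\Sigma$ to $\cT$ by $\nabla^\Sigma T=0$. For $b=\frac12T\cdot W(X)$ and $Y\in T\Sigma$, the Clifford relations give $[b,T]=-W(X)$ and $[b,Y]=-g^\Sigma(W(X),Y)T$. So $b$ is the spin lift of $\nabla^W_X-\nabla^\Sigma_X$, and
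\[
\nabla^W_X\ph=\nabla^\Sigma_X\ph+\tfrac12T\cdot W(X)\cdot\ph=\nabla^\Sigma_X\ph-\tfrac i2W(X)\star\ph=0 .
\]
Thus $\ph$ has no zeros and its Dirac current is parallel. Pairing \eqref{algc} with $\ph$ gives $g^\Sigma(U,U)=u^2$, that is, $\gamma(V,V)=0$.
\end{proof}

We turn to condition (4). A map $\Psi$ from a Lorentzian manifold with metric $k$ to one with metric $h$ is a \emph{wave map} if $\tr_k\nabla d\Psi=0$. In coordinates this reads
\begin{equation}\label{wm}
k^{\mu\nu}\Big(\partial_\mu\partial_\nu\Psi^a-\Gamma(k)^\alpha_{\mu\nu}\,\partial_\alpha\Psi^a+\Gamma(h)^a_{bc}(\Psi)\,\partial_\mu\Psi^b\,\partial_\nu\Psi^c\Big)=0 .
\end{equation}
The property is preserved if $\Psi$ is precomposed with a local isometry. For the identity map from $(M,g)$ to $(M,h)$ one has $\nabla d\,\Id=-A$, and therefore
\begin{equation}\label{gauge}
E=0\quad\Longleftrightarrow\quad\Id:(M,g)\to(M,h)\text{ is a wave map.}
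\end{equation}
For fixed $k$ and $h$, equation \eqref{wm} falls under the following textbook result; see \cite[Chapter 16, Sections 1--3]{tay} and \cite{rin}. It is the usual local well-posedness theorem, localized by cutoff functions and finite speed of propagation.

\begin{Proposition}\label{pde}
Let $k$ be a Lorentzian metric near $p\in\R^{n+1}$, let $H$ be a spacelike hypersurface through $p$, and let $Y$ be a transversal vector field along $H$. Let $O\subset\R^m$ be open, and let $B(x,w,\xi)\in\R^m$ be smooth for $x$ near $p$, $w\in O$ and all $\xi$. For smooth $w_0:H\to O$ and $w_1:H\to\R^m$, the problem
\[
k^{\mu\nu}(x)\,\partial_\mu\partial_\nu w=B(x,w,\partial w),\qquad w_{|H}=w_0,\qquad dw(Y)=w_1
\]
has a smooth solution near $p$, and any two smooth solutions agree near $p$.
\end{Proposition}

\section{Proof of Theorem \ref{main}}

The proof has three steps.
\begin{enumerate}
\item[1.] We pull back $(\cT,\gamma,\nabla^W,\ph)$ to $\R\times\Sigma$ and obtain a Lorentzian manifold with a parallel null spinor.
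\item[2.] We change coordinates by a wave map, so that (3) and (4) hold.
\item[3.] We choose a lens-shaped neighborhood $M$ of $\Sigma$ and prove global hyperbolicity and uniqueness on it.
\end{enumerate}

\medskip
\noindent\textit{Step 1: The pullback.}
Let $Z$ be a second copy of $\R\times\Sigma$, with first coordinate $v$ and projection $\pi:Z\to\Sigma$. Since $u>0$, the map
\[
\theta:TZ\longrightarrow\pi^*\cT,\qquad\theta(a\,\partial_v+X)=aV+X\qquad(a\in\R,\ X\in T\Sigma)
\]
is a bundle isomorphism. We use it to equip $TZ$ with the pullbacks of the metric, the connection, the orientations and the spin structure of $\cT$. Call the metric $\bg$ and the connection $\bnab$. (Explicitly, $\bg$ is \eqref{kd}, but we do not need this.)

The connection $\bnab$ is metric because $\nabla^W$ is. Let $X,Y$ be vector fields on $\Sigma$, regarded as $v$-independent fields on $Z$. Then $\theta X$, $\theta Y$ and $\theta\partial_v$ are the pullbacks of the sections $X$, $Y$ and $V$ of $\cT$. As $W$ is symmetric and $\nabla^WV=0$, we get
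\begin{equation}\label{torsion}
\bnab_XY-\bnab_YX=[X,Y],\qquad\bnab_X\partial_v=0=\bnab_{\partial_v}X .
\end{equation}
So $\bnab$ is torsion-free, and hence it is the Levi-Civita connection of $\bg$.

Consequently the spinor bundle of $(Z,\bg)$ is $\pi^*\cS$ with the connection $\pi^*\nabla^W$. By Lemma \ref{constraints},
\[
\bphi:=\pi^*\ph
\]
is a parallel null spinor, and it restricts to $\ph$ on $\Sigma$. By construction, $\Sigma\subset Z$ has induced metric $g^\Sigma$, future unit normal $\theta^{-1}T$ and, by \eqref{conn}, Weingarten tensor $W$.

\medskip
\noindent\textit{Step 2: The gauge.}
Near each $p\in\Sigma$, Proposition \ref{pde} provides a wave map $\Psi_p$ from $(Z,\bg)$ to the background metric $h$ with
\begin{equation}\label{data}
\Psi_p=\Id\quad\text{and}\quad d\Psi_p(\theta^{-1}T)=\lambda^{-1}\partial_t\qquad\text{on }\Sigma .
\end{equation}
Along $\Sigma$ the differential $d\Psi_p$ is a linear isometry from $\bg$ to $h$. Hence $\Psi_p$ has a local inverse $F_p$ on an open neighborhood $N_p$ of $p$, which we take so small that $F_p=\Id$ on $N_p\cap\Sigma$. By the uniqueness part of Proposition \ref{pde}, $F_p$ and $F_q$ agree near every point of $N_p\cap N_q\cap\Sigma$.

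Choose a locally finite family of compact sets $C_j\subset N_{p_j}$ whose interiors cover $\Sigma$. Let $N$ consist of those points $z$ in the union of these interiors near which all $F_{p_j}$ with $z\in C_j$ coincide. Then $N$ contains $\Sigma$. It is open, because points close to $z$ lie only in those $C_j$ which contain $z$. On $N$ these maps define a single local diffeomorphism $F:N\to Z$. We pull back the orientations and the spin structure by $F$ and set
\[
g:=F^*\bg,\qquad\phi:=F^*\bphi .
\]
As $F$ is a local isometry fixing $\Sigma$ pointwise, Step 1 gives (1), (2) and the assertion on the Weingarten tensor. By \eqref{data}, $\partial_t$ points to the future and $g=h$ along $\Sigma$, which is (3). Finally, the identity from $(N,g)$ to $(N,h)$ is locally of the form $\Psi_p\circ F$. It is thus a wave map, and (4) follows from \eqref{gauge}.

The matching local uniqueness statement does not involve spinors.

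\begin{Lemma}\label{unique}
Let $g,g'$ be Lorentzian metrics on the same open set which satisfy {\rm(4)} and have Killing fields $K,K'$. Let $H$ be a $g$-spacelike hypersurface transversal to $K$. If $(g,K)=(g',K')$ at every point of $H$, then $(g,K)=(g',K')$ on a neighborhood of $H$.
\end{Lemma}

\begin{proof}
Fix $p\in H$. Let $\Phi(v,x)$ and $\Phi'(v,x)$ be the flows of $K$ and $K'$ starting at $x\in H$. On a small product neighborhood of $(0,p)$ in $\R\times H$ they are diffeomorphisms onto their images, and their values and differentials agree along $v=0$. The metrics $\Phi^*g$ and $\Phi'^*g'$ therefore agree along $v=0$. They do not depend on $v$, since $K$ and $K'$ are Killing, so they are one and the same metric $k$. By \eqref{gauge}, $\Phi$ and $\Phi'$ are wave maps from $k$ to $h$, and they have the same Cauchy data on the spacelike hypersurface $v=0$. Proposition \ref{pde} gives $\Phi=\Phi'$ near $(0,p)$. Pushing forward $k$ and $\partial_v$ proves the claim.
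\end{proof}

\noindent\textit{Step 3: The domain.}
Write $|\cdot|$ for the norm of $g^\Sigma$ and put $\ell(x)=2\lambda(0,x)$. By (3) and continuity we can shrink $N$ around $\Sigma$ so that
\begin{equation}\label{cone}
|X|<\ell(x)\,|a|\qquad\text{for all nonzero $g$-causal vectors $a\,\partial_t+X$ at }(t,x)\in N .
\end{equation}
Let $(\chi_j)_{j\ge1}$ be a locally finite partition of unity on $\Sigma$ with compact supports. Choose $0<\epsilon_j\le2^{-j}$ so small that $[-\epsilon_j,\epsilon_j]\times\supp\chi_j\subset N$ and $\epsilon_j\,\ell\,|d\chi_j|\le2^{-j}$. Then $\rho=\sum_j\epsilon_j\chi_j$ is positive and satisfies $\ell\,|d\rho|\le1$. We define
\[
\sigma(t,x):=\rho(x)-|t|,\qquad M:=\{\sigma>0\}.
\]
For each $x$ there is a $j$ with $x\in\supp\chi_j$ and $\rho(x)\le\epsilon_j$. It follows that $M\subset N$ and, since $\epsilon_j\to0$, that
\begin{enumerate}
\item[(a)] the sets $\{\sigma\ge c\}\subset M$, $c>0$, are compact.
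\end{enumerate}
A vector as in \eqref{cone} satisfies $|d\rho(X)|<|a|$. Therefore
\begin{enumerate}
\item[(b)] in $M\setminus\Sigma$ the level sets of $\sigma$ are spacelike hypersurfaces, and along a causal curve $\sigma$ increases when $|t|$ decreases.
\end{enumerate}

\smallskip
\textit{Global hyperbolicity.}
By \eqref{cone}, an inextendible timelike curve in $M$ can be parametrized as $t\mapsto(t,x(t))$, $t_-<t<t_+$, with $|\dot x|<\ell(x)$. It meets $\Sigma$ exactly once if $t_-<0<t_+$. Suppose that $t_-\ge0$. As $t$ decreases to $t_-$, the curve stays in a compact subset of $M$ by (a) and (b). There $|\dot x|$ is bounded, so the curve converges to a point of $M$, contrary to inextendibility. The case $t_+\le0$ is excluded in the same way.

\smallskip
\textit{Uniqueness.}
Let $g'$ be any metric on $M$ satisfying (1)--(4), with spinor $\phi'$. We assume nothing about its causal structure. The currents $V_\phi$ and $V_{\phi'}$ are parallel, hence Killing, for $g$ and $g'$ respectively. Being null and nowhere zero, $V_\phi$ is transversal to every $g$-spacelike hypersurface. Let $D$ be the closure in $M$ of the set where $(g,V_\phi)\ne(g',V_{\phi'})$. By (2), (3) and \eqref{current} the two pairs agree along $\Sigma$, so $D\cap\Sigma=\emptyset$ by Lemma \ref{unique}.

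Suppose that $D\neq\emptyset$. By (a), $\sigma_{|D}$ attains its maximum $c$ at some point $q\in D$, and $q\notin\Sigma$. The two pairs agree on $\{\sigma>c\}$, and hence by continuity on $H=\{\sigma=c\}\setminus\Sigma$. This hypersurface is spacelike by (b). By Lemma \ref{unique} the pairs agree near $q$, which contradicts $q\in D$. Thus $g'=g$ on all of $M$, and Theorem \ref{main} is proved. \hfill$\Box$

\begin{re}\label{needed}
Let $g$ satisfy (1)--(4). As in the proof of Lemma \ref{unique}, the flow of $V_\phi$ starting on $\Sigma$ pulls $g$ back to $\bg$, and so it is a wave map from $\bg$ to $h$ with the data \eqref{data}. Every proof of Theorem \ref{main} therefore solves, at least implicitly, the one PDE that we have used.
\end{re}

\section{Special cases}

The Levi-Civita connection of $g$ is the pullback of $\nabla^W$ under the retraction $\pi\circ F:M\to\Sigma$. A loop in $M$ based on $\Sigma$ thus has the same parallel transport as its image in $\Sigma$, which gives the following.

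\begin{mcor}
For every background metric, the holonomy group of $(M,g)$ at a point of $\Sigma$ equals that of $(\cT,\nabla^W)$. Every $\nabla^W$-parallel tensor or spinor extends to a parallel one on $M$.
\end{mcor}

We also recover the criterion for Ricci-flatness from \cite{lis}.

\begin{mcor}
The metric $g$ is Ricci-flat exactly when $d\tr_{g^\Sigma}W+\delta^\Sigma W=0$, where $\delta^\Sigma=-\operatorname{div}_{g^\Sigma}$.
\end{mcor}

\begin{proof}
We work on $(Z,\bg)$, where $\bphi$ has Dirac current $\partial_v$. As $\bphi$ is parallel, $\Ric(Y)\cdot\bphi=0$ for all $Y$, see \cite{baum}. So $\Ric(Y)$ is null and orthogonal to $\partial_v$, hence a multiple of $\partial_v$. By symmetry, $\Ric=f\,\partial_v^\flat\otimes\partial_v^\flat$, and $f$ is independent of $v$ because $\bg$ is. Thus $g=F^*\bg$ is Ricci-flat if and only if $f_{|\Sigma}=0$. For $X\in T\Sigma$ the contracted Codazzi equation gives
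\[
(d\tr_{g^\Sigma}W+\delta^\Sigma W)(X)=\Ric(\theta^{-1}T,X)=f\,u\,g^\Sigma(U,X),
\]
and $uU$ has no zeros.
\end{proof}

\begin{re}
The constraint \eqref{algc} was used only to make $V$ null. Without it, $V$ is still causal and nowhere zero, since $|U|\le u$ by the Cauchy--Schwarz inequality. Theorem \ref{main} then holds, with the same proof, once the word ``null'' is deleted.
\end{re}

\begin{re}
The construction of the metric uses only the section $V$. If a nowhere vanishing vector field $U$ satisfies $\nabla^\Sigma U=-|U|\,W$, which is the constraint considered in \cite{ll}, then $V=|U|\,T-U$ is null and $\nabla^W$-parallel by \eqref{conn}. Section 3 then proves the analogue of Theorem \ref{main} for parallel null vector fields.
\end{re}

\end{document}
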